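\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\smallskip\noindent\emph{#1.}}{\hfill Q.E.D.\bigbreak}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bH{{\mathbb H}}
\def\O{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\fm{{\mathfrak m}}
\def\CH{{\mathrm{CH}}}
\def\Pic{{\mathrm{Pic}}}
\def\Spec{{\mathrm{Spec}}}
\def\Ker{{\mathrm{Ker}}}
\def\dv{{\mathrm{div}}}
\def\qzl{\Q_\ell/\Z_\ell}
\def\ot{\otimes}
\def\lra{\longrightarrow}
\def\ol#1{\overline{#1}}

\begin{document}

\title{Torsion 0-cycles on a generic surface over a $p$-adic field:
a short proof of the theorem of Asakura and Saito}
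\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Asakura and Saito computed, up to a finite group, the $\ell$-primary torsion
of $\CH_0(X)$ for a generic surface $X\subset\P^3$ of degree at least $5$
with good reduction over a $p$-adic field, where $\ell\ne p$.
We give a short proof of their theorem, which also shows that the finite group
is zero. The theorem of Saito and Sato on $1$-cycles is replaced by a count of
degrees on two arithmetic surfaces inside the model of $X$.
Mixed Hodge modules and the comparison of regulators are replaced by a
divisibility argument. This rests on a known topological vanishing theorem,
whose brief proof is included.
\end{abstract}

\section{Introduction}

Consider the Chow group $\CH_0(X)$ of $0$-cycles on a smooth projective variety
$X$ over a finite extension $K$ of $\Q_p$. Its torsion subgroup is finite if
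$X$ is a curve, or a surface with $H^2(X,\O_X)=0$. For an arbitrary surface,
the subgroup killed by any given positive integer is finite
(see \cite{CTSS} and the survey \cite{CT}).
After Rosenschon and Srinivas \cite{RS} had found infinite torsion among
$1$-cycles on a fourfold, Asakura and Saito \cite{AS} showed that it occurs
already among $0$-cycles on surfaces. The aim of this note is to give a simpler
proof of their result.
\medbreak

Let $M\subset\P(H^0(\P^3_\Q,\O(d)))$ be the open subscheme parametrizing smooth
surfaces of degree $d$. As in \cite{AS}, a smooth surface $X\subset\P^3_K$ is
called \emph{generic} if the corresponding map $\Spec(K)\to M$ has the generic
point as its image. We prove:

\begin{thm}\label{main}
Let $X\subset\P^3_K$ be a generic smooth surface of degree $d\geq5$ with a
smooth projective model $\cX\subset\P^3_{\O_K}$. Let $Y$ be the special fiber,
$H\in\Pic(Y)$ the hyperplane class, and $r$ the rank of the N\'eron--Severi
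group of $Y$. For every prime $\ell\ne p$,
$$
\CH_0(X)\{\ell\}\;\cong\;(\Pic(Y)/\Z H)\ot\qzl\;\cong\;(\qzl)^{\oplus(r-1)}.
$$
\end{thm}

This is \cite[Theorem 1.1]{AS}, with the added precision that the finite
summand allowed there vanishes. The group is infinite, for instance, when $Y$
contains a line, since a line has negative self-intersection on $Y$.
\medbreak

Following Raskind \cite{R} and Colliot-Th\'el\`ene and Raskind \cite{CTR}, we
view $\CH_0(X)$ as the cokernel of the push-forward
$$
i_*:\Pic(Y)\lra\CH^2(\cX).
$$
The target has no $\ell$-torsion (\S2). The theorem therefore comes down to
two assertions, which correspond to the two steps of \cite{AS}:
\begin{enumerate}
\item[(I)] the kernel of $i_*$ has rank one;
\item[(II)] the map $i_*\ot\qzl$ is zero.
\end{enumerate}

For (I), Asakura and Saito compare the $\ell$-adic regulator with the Betti and
Deligne regulators, and use mixed Hodge modules to reach an infinitesimal form
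of Nori's connectivity theorem. They return to $\Pic(Y)$ through the Bloch--Kato
subspaces of Galois cohomology. We keep their idea of spreading out and
applying connectivity, but use connectivity as a statement of topology. It says
that $H^3$ of a family of surfaces, with coefficients in $\qzl(2)$, comes from
the ambient space up to bounded exponent. Hence \emph{every} divisible subgroup
comes from the ambient space, and no cycle class has to be followed into Hodge
theory. The details, including a proof of the required case of Nori's theorem,
are in \S3.
\medbreak

For (II), they invoke the theorem of Saito and Sato \cite{SS} that the \'etale
cycle map for $1$-cycles on $\cX$ is bijective. Bloch \cite{B} has since
simplified the proof of that theorem. Our main point is that it is not needed
at all. In \S4 we write a multiple of a very ample curve on $Y$ explicitly as
a difference of two divisors, each of degree zero on the special fiber
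components of an arithmetic surface in $\cX$. Such a divisor has a multiple
divisible by all powers of $\ell$, and (II) follows.
Reduction to arithmetic surfaces also underlies \cite{SS} and \cite{B}, and
curves with reducible reduction were used by Spie\ss\ \cite{Sp} to construct
elements of $\CH^2(-,1)$. The closest precedent for our construction is
Asakura's example \cite{A} for $\ell=p$, which uses a special quintic having a
nodal plane section with reducible reduction.
\medbreak

Apart from basic \'etale and coherent cohomology, the proof takes three results
from the literature: Bloch's exact sequence, the Weil bound for $Y$, and
Deligne's mixed Hodge structure on the cohomology of a smooth variety.
All three are also used in \cite{AS}. They are recalled in \S2.
\bigskip

\noindent\emph{Notations.}
We write $k$ for the residue field of $\O_K$ and $\pi$ for a uniformizer.
We fix a prime $\ell\ne p$ and put $\Lambda=\qzl$. The $\ell$-primary torsion
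subgroup of an abelian group $G$ is $G\{\ell\}=\mathrm{Tor}_1^\Z(G,\Lambda)$.
Cohomology of schemes with torsion or $\ell$-adic coefficients is \'etale.
As $k$ is finite, $\Pic(Y)$ is finitely generated of rank $r$.

\section{Review of Bloch's sequence, Hodge filtration and regularity}

\noindent{\bf 2.1:}
Let $V$ be an integral scheme, smooth and of finite type over a field of
characteristic zero or over $\O_K$. Tame symbols and divisors form the Gersten
complex
\begin{equation}\label{gersten}
K_2(\kappa(V))\lra\bigoplus_{x\in V^{(1)}}\kappa(x)^\times
\overset{\dv}{\lra}\bigoplus_{x\in V^{(2)}}\Z,
\end{equation}
where $V^{(a)}$ is the set of points of codimension $a$. The cokernel on the
right is $\CH^2(V)$, and we denote the homology in the middle by $\CH^2(V,1)$.
Bloch's exact sequence is
\begin{equation}\label{bloch}
0\lra\CH^2(V,1)\ot\Lambda\overset{c}{\lra}NH^3(V,\Lambda(2))
\lra\CH^2(V)\{\ell\}\lra0,
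\end{equation}
where $NH^3\subset H^3$ consists of the classes vanishing at the generic point.
The map $c$ commutes with flat pull-back.

For $V$ over a field see \cite[Th\'eor\`eme 2.1]{CT}. We recall the argument,
since it applies equally over $\O_K$. For $n=\ell^\nu$ there is the coniveau
spectral sequence
$$
E_1^{a,b}=\bigoplus_{x\in V^{(a)}}H^{b-a}(\kappa(x),\Z/n(2-a))
\Longrightarrow H^{a+b}(V,\Z/n(2)),
$$
whose $d_1$ is given up to sign by residues (\cite{BO}; over $\O_K$ see
\cite{JSS} and \cite[\S3.1]{CT}). Its terms vanish unless $0\leq a\leq b$, so
$E_2^{1,2}=NH^3(V,\Z/n(2))$. By Kummer theory and the Merkurjev--Suslin theorem
\cite{MS}, the row $b=2$ is \eqref{gersten} modulo $n$. As the last term of
\eqref{gersten} is torsion free, $E_2^{1,2}$ is an extension of the $n$-torsion
of $\CH^2(V)$ by $\CH^2(V,1)/n$. The direct limit over $\nu$ is \eqref{bloch}.

\medbreak\noindent{\bf 2.2:}
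Let $\cX\subset\P^3_{\O_K}$ be a hypersurface, smooth over $\O_K$, with generic
fiber $X$ and special fiber $Y$. The complex \eqref{gersten} for $\cX$ maps
onto that for $X$, with kernel $\kappa(Y)^\times\to\mathrm{Div}(Y)$.
This gives the localization sequence
\begin{equation}\label{loc}
\CH^2(X,1)\overset{\partial}{\lra}\Pic(Y)\overset{i_*}{\lra}\CH^2(\cX)
\lra\CH_0(X)\lra0.
\end{equation}
The next lemma is an instance of the weight argument of \cite{CTSS} and
\cite{R}.

\begin{lem}\label{model}
$\CH^2(\cX)\{\ell\}=0$.
\end{lem}

\begin{pf}
By \eqref{bloch} and proper base change, it is enough to show that
$H^3(Y,\Lambda(2))=0$. Put $\ol Y=Y\times_k\ol k$. Weak Lefschetz and
Poincar\'e duality give $H^3(\ol Y,\Z/\ell^\nu)=0$ for all $\nu$. Hence
$H^2(\ol Y,\Lambda(2))$ is a quotient of $H^2(\ol Y,\Q_\ell(2))$, and
$H^3(Y,\Lambda(2))$ is the cokernel of $\mathrm{Frob}-1$ on this quotient.
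By \cite{DW}, the eigenvalues of the geometric Frobenius on
$H^2(\ol Y,\Q_\ell(2))$ have absolute value $1/\#k$. So $\mathrm{Frob}-1$ is
surjective.
\end{pf}

\noindent{\bf 2.3:}
Let $V$ be a smooth complex variety. By \cite[\S3.2]{DH}, $H^i(V(\C),\Q)$ has
a mixed Hodge structure with weights $\geq i$. Its Hodge filtration is defined
by logarithmic forms on a compactification, so $F^m$ lies in the image of
$$
\bH^i(V,\Omega_V^{\geq m})\lra\bH^i(V,\Omega_V^\bullet)=H^i(V(\C),\C),
$$
where $\Omega_V^\bullet$ is the algebraic de Rham complex. Moreover
\begin{equation}\label{span}
H^i(V(\C),\C)=F^m+\ol{F^m}\qquad\text{for }m=\lceil i/2\rceil.
\end{equation}
Indeed, a Hodge type $(a,b)$ with $a+b\geq i$ has $a\geq m$ or $b\geq m$.
Thus \eqref{span} holds on each weight graded piece, and follows by induction
on the weight.

\medbreak\noindent{\bf 2.4:}
A vector bundle $E$ on $\P^3_\C$ is \emph{$m$-regular} if $H^i(E(m-i))=0$ for
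all $i>0$. In that case $E$ is also $(m+1)$-regular, and $\bigwedge^jE$ is
$jm$-regular \cite[1.8.3 and 1.8.10]{L}. The bundles $\O$ and $T_{\P^3}$ are
$0$-regular, the latter by the Euler sequence.

\section{The group $\CH^2(X,1)$ of a generic surface}

\begin{thm}\label{generic}
If $X\subset\P^3_K$ is a generic smooth surface of degree $d\geq5$, then
$\CH^2(X,1)\ot\Lambda$ is isomorphic to a subquotient of $\Lambda$.
\end{thm}

For a morphism $S\to M$, let $X_S\subset P_S=\P^3\times S$ be the induced
family of surfaces. We deduce the theorem from the following statement.

\begin{prop}\label{nori}
Let $d\geq5$, and let $S\to M_\C$ be a smooth morphism with $S$ affine.
Then $H^i(P_S(\C),X_S(\C);\Q)=0$ for $i\leq4$.
\end{prop}

\begin{rem}\rm
Proposition \ref{nori} is not new. It is a case of Nori's theorem \cite{No}
with an effective bound (see \cite{P}, \cite{Na}, \cite{V2}). Our proof follows
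Nori's use of weights and Paranjape's use of regularity. Applications of this
circle of ideas to $\CH^2(X,1)$ over $\C$ go back to Voisin \cite{V1} and
M\"uller-Stach \cite{Mu}.
\end{rem}

\begin{pf}[Proof of Theorem \ref{generic}]
Since $K$ has cohomological dimension $2$ and $\ell\ne p$, the projective
bundle formula gives
$$
H^3(\P^3_K,\Lambda(2))=H^1(K,\Lambda(1))=K^\times\ot\Lambda\cong\Lambda.
$$
The map $c$ of \eqref{bloch} is injective. So it suffices to show that
$c(\xi\ot\lambda)$ is the restriction of a class on $\P^3_K$, for all
$\xi\in\CH^2(X,1)$ and $\lambda\in\Lambda$.

As $X$ is generic, $K$ contains the function field $\Q(M)$. The finitely many
curves and functions representing $\xi$ are defined over a subfield
$L\subset K$ finitely generated over $\Q(M)$. Choose an affine $\Q$-variety $S$
with function field $L$. After shrinking $S$, we have a smooth morphism
$S\to M$, and $\xi$ is the pull-back of some $\xi_S\in\CH^2(X_S,1)$.
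Consider the exact sequence of the pair
\begin{equation}\label{pair}
H^3(P_S,\Lambda(2))\lra H^3(X_S,\Lambda(2))\lra H^4(P_S,X_S;\Lambda(2)).
\end{equation}

The integral cohomology groups of $(P_S(\C),X_S(\C))$ are finitely generated,
and by Proposition \ref{nori} they are finite in degrees $\leq4$. By universal
coefficients, the groups with coefficients in $\Lambda$ are also finite in
degrees $\leq4$. By Artin's comparison theorem these are the \'etale cohomology
groups of the pair $(P_S,X_S)\times_\Q\ol\Q$. The Hochschild--Serre spectral
sequence for $\ol\Q/\Q$ then shows that the last group in \eqref{pair} has
finite exponent.

The subgroup $c(\xi_S\ot\Lambda)$ of the middle group is divisible. It therefore
maps to zero in the last group, and so comes from $P_S$. Pulling back along
$\Spec(K)\to S$ finishes the proof.
\end{pf}

\begin{pf}[Proof of Proposition \ref{nori}]
Put $\cN^\bullet=\Ker(\Omega^\bullet_{P_S}\to\Omega^\bullet_{X_S})$, where
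differential forms are taken over $\C$.

\begin{claim}\label{vanish}
$H^q(P_S,\cN^j)=0$ if $q\leq2$ and $j+q\leq4$.
\end{claim}

To see this, let $\cE=\Ker(T_{P_S}\to\O_{X_S}(X_S))$ be the vector bundle of
vector fields tangent to the smooth divisor $X_S$. In local coordinates one
finds
$$
\cN^j=\Omega^j_{P_S}(\log X_S)(-X_S)={\textstyle\bigwedge^j}\cE^\vee\ot\O(-X_S).
$$
Fix $s\in S(\C)$ and let $E$ be the restriction of $\cE$ to $\P^3\times\{s\}$.
Since $X_S$ is flat over $S$, we have an exact sequence
$$
0\lra E\lra T_{\P^3}\oplus(T_sS\ot\O_{\P^3})\lra\O_{X_s}(d)\lra0.
$$
Its middle term is $1$-regular. The map $T_sS\to H^0(\O_{X_s}(d))$ is the
differential of $S\to M_\C$, hence surjective, so $H^1(E)=0$. Also
$$
H^1(\O_{X_s}(d-1))=0,\qquad H^2(\O_{X_s}(d-2))=H^0(\O_{X_s}(-2))^\vee=0,
$$
so $H^2(E(-1))=H^3(E(-2))=0$. Thus $E$ is $1$-regular, and $\bigwedge^jE$ is
$j$-regular. As $j\leq4-q\leq d-1-q$, it is also $(d-1-q)$-regular.
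Since $3-q>0$, Serre duality gives
$$
H^q\big(\P^3,({\textstyle\bigwedge^j}E^\vee)(-d)\big)
=H^{3-q}\big(\P^3,({\textstyle\bigwedge^j}E)(d-4)\big)^\vee=0.
$$
This holds for all $s$, so the $q$-th direct image of $\cN^j$ on $S$ vanishes
by cohomology and base change. As $S$ is affine, the claim follows.
\medbreak

It remains to show that the restriction
$$
\rho^i:H^i(P_S(\C),\C)\lra H^i(X_S(\C),\C)
$$
is surjective for $i\leq3$ and injective for $i\leq4$.

Let $i\leq3$ and $m=\lceil i/2\rceil$. If $j+q=i+1$ and $j\geq m$, then
$q\leq2$. So Claim \ref{vanish} gives $\bH^{i+1}(P_S,\cN^{\geq m})=0$, and
$$
\bH^i(P_S,\Omega_{P_S}^{\geq m})\lra\bH^i(X_S,\Omega_{X_S}^{\geq m})
$$
is surjective. By 2.3 the image of $\rho^i$ contains $F^m$. This image is
stable under complex conjugation, so $\rho^i$ is surjective by \eqref{span}.

Let $i\leq4$. A class of degree $i$ on $P_S(\C)$ has the form
$\alpha=\alpha_0+h\alpha_1+h^2\alpha_2$, where $h$ is the hyperplane class and
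the $\alpha_j$ come from $S$. Suppose $\rho^i(\alpha)=0$. Integrating $\alpha$,
$h\alpha$ and $h^2\alpha$ along the fibers of $X_S\to S$, on which $h^2$ has
degree $d$, we obtain in turn $\alpha_2=0$, $\alpha_1=0$ and $\alpha_0=0$.
\end{pf}

\section{Proof of Theorem \ref{main}}

Call an element $z$ of an abelian group $G$ \emph{almost divisible} if some
positive multiple of $z$ lies in $\bigcap_\nu\ell^\nu G$. Such elements form a
subgroup and are preserved by homomorphisms. If a positive multiple of $z$ is
almost divisible, so is $z$. Since $\Lambda$ is divisible and $\ell$-primary,
an almost divisible $z$ satisfies $z\ot\lambda=0$ for all $\lambda\in\Lambda$.

The following result needs no assumption of genericity or on the degree.

\begin{thm}\label{vertical}
Let $\cX$ and $Y$ be as in {\rm 2.2}. Every element in the image of
$i_*:\Pic(Y)\to\CH^2(\cX)$ is almost divisible in $\CH^2(\cX)$.
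In particular $i_*\ot\Lambda=0$.
\end{thm}

We first deduce Theorem \ref{main}. Let $I\subset\Pic(Y)$ be the image of
$\partial$ in \eqref{loc}. It contains $H$, which is the boundary of the
constant function $\pi$ on a smooth plane section of $X$. On the other hand,
$I\ot\Lambda$ is a quotient of $\CH^2(X,1)\ot\Lambda$, so the finitely
generated group $I$ has rank at most one by Theorem \ref{generic}.
Hence $I/\Z H$ is finite. Tensoring
$$
0\lra\Pic(Y)/I\lra\CH^2(\cX)\lra\CH_0(X)\lra0
$$
with $\Lambda$ gives the exact sequence
$$
\CH^2(\cX)\{\ell\}\lra\CH_0(X)\{\ell\}\lra(\Pic(Y)/I)\ot\Lambda
\lra\CH^2(\cX)\ot\Lambda.
$$
The first group is zero by Lemma \ref{model}, and the last map is zero by
Theorem \ref{vertical}. Therefore
$$
\CH_0(X)\{\ell\}\cong(\Pic(Y)/I)\ot\Lambda
\cong(\Pic(Y)/\Z H)\ot\Lambda\cong\Lambda^{\oplus(r-1)},
$$
which is Theorem \ref{main}.
\medbreak

To prove Theorem \ref{vertical} we use a classical property of arithmetic
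surfaces.

\begin{lem}\label{curve}
Let $Z$ be flat and projective of relative dimension one over $\O_K$. A line
bundle on $Z$ which has degree zero on every irreducible component of the
special fiber $Z_k$ is almost divisible in $\Pic(Z)$.
\end{lem}

\begin{pf}
Its restriction to $Z_k$ lies in $\Pic^0_{Z_k/k}(k)$, which is finite because
$k$ is finite. So a positive power of the line bundle is trivial on $Z_k$.
For every $\nu$ this power maps to zero under
$$
\Pic(Z)/\ell^\nu\hookrightarrow H^2(Z,\mu_{\ell^\nu})
\overset{\cong}{\lra}H^2(Z_k,\mu_{\ell^\nu}),
$$
where the maps come from the Kummer sequence and proper base change.
\end{pf}

\begin{pf}[Proof of Theorem \ref{vertical}]
Very ample classes generate $\Pic(Y)$, so it suffices to treat a very ample
$\cL$. Choose $e>0$ such that $\cL^{-1}(e)$ is also very ample. By Bertini's
theorem, over a finite extension $k'$ of $k$ there are distinct, smooth,
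geometrically irreducible curves
$$
A\in|\cL|,\qquad B\in|\cL^{-1}(e)|,\qquad C\in|\O_Y(1)|
\qquad\text{with }A\cap B\cap C=\emptyset.
$$
The intersection numbers $a=A\cdot C$, $b=B\cdot C$ and $m=A\cdot B$ are
positive. Enlarge $k'$ so that $\#k'>m$. We may replace $K$ by its unramified
extension with residue field $k'$, because pull-back followed by push-forward
multiplies $i_*\cL$ by $[k':k]$. So we assume $k'=k$.
\medbreak

\emph{Two arithmetic surfaces.}
Since $Y$ is a hypersurface, $C$ and $A+B$ are cut out on $Y$ by forms of
degrees $1$ and $e$. Lift these to forms $T$ and $G$ over $\O_K$.
For $u\in\O_K$ put
$$
W=\cX\cap\{T=0\},\qquad Z=\cX\cap\{G+u\pi T^e=0\}.
$$
These are flat over $\O_K$, with special fibers $C$ and $A+B$. Thus $W$ is
smooth over $\O_K$, and so is $Z$ at the points of its special fiber outside
$A\cap B$.

Let $y\in A\cap B$, and let $\fm_y$ be the maximal ideal of $\O_{\cX,y}$.
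As $T$ does not vanish at $y$, the scheme $Z$ is regular at $y$ unless
$G/T^e+u\pi\in\fm_y^2$. Since $\cX$ is smooth over $\O_K$, we have
$\pi\notin\fm_y^2$, so this excludes at most one residue class of $u$ modulo
$\pi$. There are at most $m<\#k$ points $y$. We can therefore choose $u$ so
that $Z$ is regular along its special fiber, and hence everywhere by
properness. Then $A$ and $B$ are Cartier divisors on $Z$.
\medbreak

\emph{Their intersection.}
The scheme $Z\cap W$ is proper over $\O_K$ with finite special fiber
$(A\cap C)\sqcup(B\cap C)$, so it is finite over $\O_K$. Since $\O_K$ is
henselian, it splits as
$$
Z\cap W=\Gamma_A\sqcup\Gamma_B,
$$
where $\Gamma_A$ and $\Gamma_B$ have special fibers $A\cap C$ and $B\cap C$.
Each of them is a Cartier divisor both on $Z$ and on $W$. The degrees on the
components of the special fibers are as follows; the entry $-m$ comes from the
relation $A+B=\dv(\pi)$ on $Z$.
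$$
\begin{array}{c|cc|c}
 &\text{on }A\subset Z&\text{on }B\subset Z&\text{on }C\subset W\\ \hline
\Gamma_A&a&0&a\\
\Gamma_B&0&b&b\\
A&-m&m&
\end{array}
$$
Put
$$
\Delta=b\,\Gamma_A-a\,\Gamma_B,\qquad D=ab\,A+m\,\Delta.
$$
As a divisor on $W$, $\Delta$ has degree zero on $C$. As a divisor on $Z$, $D$
has degree zero on both $A$ and $B$. By Lemma \ref{curve} they are almost
divisible in $\Pic(W)$ and $\Pic(Z)$ respectively. Pushing forward to $\cX$, we
conclude that
$$
ab\cdot i_*\cL=[D]-m[\Delta]
$$
is almost divisible in $\CH^2(\cX)$. Hence so is $i_*\cL$.
\end{pf}

\end{document}
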